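\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title[Counterexamples to the maximum principle for GJMS operators]
{Counterexamples to the strong maximum principle for GJMS operators of every order $2k\ge6$ in every dimension $n>2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

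\begin{document}
\begin{abstract}
For every $k\ge3$ and every $n\ge2k+1$ we construct a closed simply connected Riemannian $n$-manifold on which the curvatures $Q^{(2)},\dots,Q^{(2k)}$ and the GJMS operators $P_2,\dots,P_{2k}$ are all positive, while $P_{2k}$ violates the strong maximum principle. For $k\ge4$ the Ricci tensor can be made arbitrarily close to a positive multiple of the metric. Hence the conjecture of Case and Gover holds only for $k\le2$, and the conjecture of Andrade, Piccione, and Wei fails in every dimension. The case $(k,n)=(3,7)$ is due to Gong, Li, and Wei. Our metrics are perturbations of collapsing Einstein manifolds that contain a small Taub--NUT or Schwarzschild region.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold with $n\ge2k+1$. The GJMS operator $P_{2k,g}$ \cite{GJMS} is a conformally covariant, self-adjoint \cite{GZ} operator with leading part $(-\Delta_g)^k$. It defines the $Q$-curvature of order $2k$ through
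\[
P_{2k,g}(1)=\sigma_kQ^{(2k)}_g,\qquad \sigma_k:=\frac{n-2k}2 .
\]
The strong maximum principle (SMP) for $P_{2k,g}$ is the statement
\[
P_{2k,g}u\ge0\quad\Longrightarrow\quad u>0\ \text{ or }\ u\equiv0 .
\]
This property, or the positivity of the Green function, is a standing assumption in the existence and compactness theory for constant $Q$-curvature metrics; see \cite{MV,GKW2}. We write $P_{2k,g}>0$ if all eigenvalues are positive. By the G\aa rding and Sobolev inequalities, this is equivalent to the positivity of the Yamabe invariant $Y_{2k}(M,[g])$ of order $2k$.

For $k=1$, positive scalar curvature implies (SMP). For $k=2$, Gursky and Malchiodi \cite{GM} proved that $Q^{(2)}_g>0$ and $Q^{(4)}_g>0$ imply both (SMP) and $P_{4,g}>0$. Hang and Yang \cite{HY} obtained (SMP) from $Y_2(M,[g])>0$ and $Q^{(4)}_g\ge0$, $Q^{(4)}_g\not\equiv0$; see also \cite{Li}. For arbitrary $k$, (SMP) holds on positive Einstein manifolds \cite{Gover,FG} and on certain special Einstein products \cite{CM}.

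These results suggest the implication
\begin{equation}\label{eq:question}
Q^{(2j)}_g>0\ \text{ for }1\le j\le k\quad\Longrightarrow\quad P_{2k,g}\text{ satisfies (SMP)}.
\end{equation}
Case and Gover \cite[Conjecture~4.4]{CG} conjectured that (SMP) holds whenever $Y_{2j}(M,[g])>0$ for $j<k$ and $[g]$ contains a metric with $Q^{(2k)}\ge0$, $Q^{(2k)}\not\equiv0$. Earlier, Andrade, Piccione, and Wei \cite[Conjecture~1]{APW} had conjectured that $P_{6,g}$ has a positive Green function if $n\ge7$, $Y_2\ge0$, $Y_4\ge0$, $Q^{(6)}_g\ge0$ and $Q^{(6)}_g\not\equiv0$.

Gong, Li, and Wei \cite{GLW} recently disproved all three statements for $(k,n)=(3,7)$, using a product metric on $\mathbb S^2\times\mathbb S^5$ with $\Ric>0$ and $P_6>0$. They expected counterexamples at higher orders as well. As far as we know, no other pair $(k,n)$ with $k\ge3$ has been decided. We decide all of them.

\begin{theorem}\label{thm:main}
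Let $k\ge3$ and $n\ge2k+1$. There is a closed simply connected Riemannian manifold $(M^n,g)$ such that
\begin{equation}\label{eq:positive}
Q^{(2j)}_g>0\quad\text{and}\quad P_{2j,g}>0\qquad\text{for all }1\le j\le k,
\end{equation}
and yet some $u\in C^\infty(M)$ satisfies
\begin{equation}\label{eq:failure}
P_{2k,g}u>0,\qquad\min_Mu<0 .
\end{equation}
In particular, $P_{2k,g}$ has neither the property (SMP) nor a positive Green function.

If $k\ge4$, then for any $\gamma>0$ one can also arrange that $|\Ric_g-6g|_g<\gamma$. In that case $M$ carries a second metric with the same Ricci bound, with $Q^{(2j)}>0$ for $j\le k$ and $P_{2j}>0$ for $j<k$, for which $P_{2k}$ has a negative eigenvalue.
\end{theorem}

We detect \eqref{eq:failure} by two criteria. The first adapts the spectral obstruction of \cite[Lemma~1.2]{GLW} to nonconstant $Q$-curvature.

\begin{lemma}\label{lem:obstruction}
\textup{(i)} Let $g_t$, $0\le t\le T$, be a smooth family of metrics with $Q^{(2k)}_{g_t}>0$. Suppose that $P_{2k,g_0}>0$ and that $P_{2k,g_T}$ has a negative eigenvalue. Then for some $t$ we have $P_{2k,g_t}>0$, and \eqref{eq:failure} has a solution for $g_t$.

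\textup{(ii)} Suppose that $P=P_{2k,g}>0$ and that smooth functions $f,f_0$ satisfy $|f|\le f_0$ and
\[
\int_MfP^{-1}f\,dv_g>\int_Mf_0P^{-1}f_0\,dv_g .
\]
Then \eqref{eq:failure} has a solution.
\end{lemma}

\begin{proof}
(i) Let $t_0$ be the first zero of the lowest eigenvalue, and let $0\ne v\in\ker P_{2k,g_{t_0}}$. Since $v$ is orthogonal to the positive function $P_{2k,g_{t_0}}(1)$, it changes sign. Scale it so that $\min v=-1$. Then $u=v+\frac12$ satisfies \eqref{eq:failure} at $t=t_0$, hence also for $t$ slightly less than $t_0$.

(ii) By symmetry, $\int(f_0-f)P^{-1}(f_0+f)\,dv_g<0$, so $P^{-1}(f_0+f)$ is negative somewhere. Take $u=P^{-1}(f_0+f+c)$ with a small constant $c>0$.
\end{proof}

\begin{remark}
We start from an Einstein manifold with a nearly Ricci-flat region of small width $\eps$, and perturb it there by a transverse-traceless tensor of size $t$. The $Q$-curvatures change only at order $t^2$. For $k\ge4$, the energy of a suitable eigenfunction changes at order $t\eps^{5-2k}$, and becomes negative while the $Q$-curvatures can still be kept positive. For $k=3$ this effect is too weak. We use instead an unstable direction of the Ricci-flat region, which adds a large positive potential to $P_6$.
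\end{remark}

\begin{remark}
By \cite{HY}, the range $k\ge3$ is optimal. Two questions are not settled here. For $k=3$ our metrics have positive scalar curvature, but we do not obtain $\Ric>0$; that additional property is known for $n=7$ by \cite{GLW}. Also, our examples are not locally conformally flat, so they say nothing about that special case.
\end{remark}

\section{Geometric formulas near an Einstein metric}

We take $-\Delta\ge0$, and the Lichnerowicz Laplacian $\Delta_L$ has leading part $\nabla^*\nabla$. The properties $P_{2j}>0$ and \eqref{eq:failure} are conformally invariant. If $\widehat g=w^{2/\sigma_k}g$, then
\begin{equation}\label{eq:conformal}
Q^{(2j)}_{\widehat g}\ \text{ has the sign of }\ P_{2j,g}\bigl(w^{\sigma_j/\sigma_k}\bigr).
\end{equation}

In this section $g$ is Einstein, with $\Ric_g=\Theta g$ and $\Theta>0$. Operators without a metric subscript refer to $g$, and $\int$ without a measure denotes the \emph{average} over $(M,g)$. By \cite{Gover,FG},
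\begin{equation}\label{eq:factor}
P_{2j}=\prod_{i=1}^j(-\Delta+\lambda_i),\qquad \lambda_i=\frac{(n+2i-2)(n-2i)}{4(n-1)}\,\Theta>0\qquad(2j<n).
\end{equation}

A symmetric two-tensor is called TT if it is trace-free and divergence-free. On an Einstein manifold, $\Delta_L$ commutes with the trace, the divergence and the Hessian, and $\operatorname{div}\nabla^2f=d(\Delta f+\Theta f)$. Hence, if $b$ is divergence-free, the tensor
\begin{equation}\label{eq:T}
\T b:=\bigl(n\Theta-(n-1)\Delta_L\bigr)b+\nabla^2\tr b-(\Delta\tr b+\Theta\tr b)\,g
\end{equation}
is TT. The operator $\T$ is local and commutes with $\Delta_L$.

Fix a TT tensor $h$ and put
\[
g_t=g+th,\qquad \E_{j,t}(u)=\frac1{\operatorname{Vol}(M,g)}\int_MuP_{2j,g_t}u\,dv_{g_t},\qquad\E_j=\E_{j,0}.
\]
The next proof linearizes the ambient metric, a method used by Matsumoto \cite{Mat} and by Gong, Kim, and Wei \cite{GKW1} to study the total $Q$-curvature.

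\begin{lemma}\label{lem:variation}
Let $2j<n$. Then $\partial_tQ^{(2j)}_{g_t}=0$ at $t=0$. If $-\Delta u=\nu u$, then
\[
\partial_t\E_{j,t}(u)\big|_{t=0}=\int\langle\pi(\Delta_L)h,du\otimes du\rangle,
\]
where $\pi$ is a polynomial of degree exactly $j-1$ that depends only on $n,j,\Theta,\nu$.
\end{lemma}

\begin{proof}
We recall the ambient construction \cite{GJMS}, \cite[Chapter~3]{FG}. Each metric $g$ determines, through order $\rho^j$, a formal family $g_\rho$ equal to $g$ at $\rho=0$ whose ambient metric is Ricci-flat. With $'=\partial_\rho$, the tangential part of this condition is
\[
\rho g_\rho''-\rho g_\rho'g_\rho^{-1}g_\rho'+\tfrac12\tr(g_\rho^{-1}g_\rho')(\rho g_\rho'-g_\rho)-(\tfrac n2-1)g_\rho'+\Ric(g_\rho)=0 .
\]
Put $v=(\det g_\rho/\det g)^{1/2}$ and
\[
\mathcal D\varphi=-2\rho\varphi''+\Bigl(2j-2-2\rho\frac{v'}v\Bigr)\varphi'+\Delta_{g_\rho}\varphi-\sigma_j\frac{v'}v\varphi .
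\]
Given $u$, there is a series $\varphi=u+O(\rho)$, unique modulo $\rho^j$, with $\mathcal D\varphi=O(\rho^{j-1})$. Then $P_{2j}u=-c_j\rho^{1-j}\mathcal D\varphi|_{\rho=0}$, where $c_j=2^{j-1}((j-1)!)^2$. Multiply $\mathcal D\varphi$ by $\rho^{-j}v\varphi$ and take the coefficient of $\rho^{-1}$. Since $\rho$-derivatives have no residue,
\begin{equation}\label{eq:residue}
\int_MuP_{2j}u\,dv_g=c_j\operatorname*{Res}_{\rho=0}\int_M\rho^{-j}\bigl(v|d\varphi|^2_{g_\rho}-2\rho v\varphi'^2+\sigma_jv'\varphi^2\bigr)dv_g .
\end{equation}
The right side is stationary under variations of $\varphi$ of order $O(\rho)$.

Write $\Theta=2(n-1)\lambda$. For the metric $g_t$ we claim that
\[
g_\rho=(1+\lambda\rho)^2(g+th_\rho)+O(t^2)
\]
with $h_\rho$ TT and $h_0=h$. For this ansatz the non-tangential equations hold to first order in $t$, because their linearizations involve only traces and divergences of $h_\rho$ and of its $\rho$-derivatives. The tangential equation becomes
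\[
(1+\lambda\rho)^2\bigl(\rho h_\rho''-(\tfrac n2-1)h_\rho'\bigr)+n\lambda\rho(1+\lambda\rho)h_\rho'+(\tfrac12\Delta_L-\Theta)h_\rho=0 .
\]
For $i<n/2$ this determines the coefficient of $\rho^i$ in $h_\rho$ as $\pi_i(\Delta_L)h$, where $\pi_i$ has degree $i$ and leading coefficient $\prod_{l=1}^i(l(n-2l))^{-1}$. These tensors are TT, which proves the claim.

Thus $v$ and the volume form are unchanged to first order. The first variation of $\mathcal D$ is $\varphi\mapsto-(1+\lambda\rho)^{-2}\operatorname{div}(h_\rho\nabla\varphi)$. For $u=1$ the series $\varphi$ is constant on $M$, and the first assertion follows. For an eigenfunction $u$ we have $\varphi=\zeta(\rho)u$, with a universal series $\zeta$ such that $\zeta(0)=1$. By \eqref{eq:residue} and stationarity, $\partial_t\E_{j,t}(u)|_{t=0}$ is the coefficient of $\rho^{j-1}$ in
\[
-c_j(1+\lambda\rho)^{n-2}\zeta(\rho)^2\int\langle h_\rho,du\otimes du\rangle .\qedhere
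\]
\end{proof}

Now let $0<\eps<1$. Suppose that $U$ is an open set, that $\chi\in C_c^\infty(U)$ equals $1$ on $\supp h$, and that
\begin{equation}\label{eq:bounded}
\eps^{2+l}|\nabla^l\Rm|+\eps^l|\nabla^lh|+\eps^l|\nabla^l\chi|\le C_l\quad\text{on }U,\qquad l\ge0 .
\end{equation}
The operator $P_{2j}$ is natural and homogeneous under scaling. Hence, for small $|t|$,
\begin{equation}\label{eq:coefficients}
P_{2j,g_t}-P_{2j}=\sum_{l=0}^{2j}a_l(t)\cdot\nabla^l,\qquad a_l(0)=0,\qquad|\partial_t^i\nabla^ma_l|\le C\eps^{l-2j-m},
\end{equation}
with coefficients supported in $\supp h$.

\begin{lemma}\label{lem:comparison}
Assume \eqref{eq:bounded}, and put $q_{j,t}=\sigma_j\bigl(Q^{(2j)}_{g_t}\,dv_{g_t}/dv_g-Q^{(2j)}_g\bigr)$. For small $|t|$ and all $u$,
\begin{gather}
|Q^{(2j)}_{g_t}-Q^{(2j)}_g|+|q_{j,t}|\le Ct^2\eps^{-2j}\one_U,\label{eq:Qchange}\\
\Bigl|\E_{j,t}(u)-\E_j(u)-\int q_{j,t}u^2\Bigr|\le C|t|\Bigl(\eps^{2-2j}\int\one_U|\nabla u|^2+\E_j(u)\Bigr).\label{eq:Echange}
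\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{eq:Qchange} follows from \eqref{eq:coefficients}, Lemma~\ref{lem:variation} and $\tr h=0$.

The operator $\mathcal B=(dv_{g_t}/dv_g)P_{2j,g_t}-P_{2j}-q_{j,t}$ is self-adjoint and annihilates constants. Hence $\int v\mathcal Bu=\int\langle\mathcal Av,du\rangle$ for an operator $\mathcal A$ of order at most $2j-1$ supported in $\supp h$, and $\mathcal A1$ is divergence-free. Therefore $\int u\langle\mathcal A1,du\rangle=0$ and
\[
\int u\mathcal Bu=\int\langle\mathcal Au-u\mathcal A1,du\rangle .
\]
Here $u$ appears only through $du$. After integrating by parts until each factor carries at most $j$ derivatives, we get
\[
\Bigl|\int u\mathcal Bu\Bigr|\le C|t|\sum_{l=1}^j\eps^{2l-2j}\int\one_{\supp h}|\nabla^lu|^2 .
\]
Apply the interior $L^2$ estimate for the elliptic operator $(d+d^*)^{j-1}$ to $du$, in the metric $\eps^{-2}g$. This estimate follows by integration by parts against powers of $\chi$, so its constant depends only on \eqref{eq:bounded} and not on the injectivity radius. Since $\int|(d+d^*)^{j-1}du|^2=\int u(-\Delta)^ju\le\E_j(u)$, we obtain \eqref{eq:Echange}.
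\end{proof}

We shall also use the following standard fact. If $F>0$ and $(-\Delta+a)F\ge VF$, then
\begin{equation}\label{eq:hardy}
\int Vv^2\le\int\bigl(|\nabla v|^2+av^2\bigr)\qquad\text{for all }v\in H^1(M).
\end{equation}
It is obtained by multiplying by $v^2/F$ and integrating.

\section{The Eschenburg family and the spectral obstruction for $k\ge4$}

Throughout this section $k\ge4$. For a positive integer $p$, put $\eps=1/p$. Let the circle act on $\mathbb H^3$ with generator $Z=(iq_1,iq_2,ipq_3)$, and set
\[
Y=\bigl\{q\in\mathbb S^{11}:\bar q_1iq_1+\bar q_2iq_2+p\,\bar q_3iq_3=0\bigr\}\big/\,\mathbb S^1 .
\]
By Boyer, Galicki, and Mann \cite{BGM}, $Y$ is a closed simply connected $3$-Sasakian $7$-manifold, an Eschenburg space. Its cone is the hyperk\"ahler quotient of $\mathbb H^3$, and $\Ric=6g_Y$. As $p\to\infty$ it collapses, with a Taub--NUT region along $\{q_3=0\}$; this picture is familiar in physics \cite{GJ}. Let
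\[
(M,g)=(Y,g_Y)\times(\mathbb S^{n-7},g_S),\qquad\Ric_{g_S}=6g_S .
\]
Since $n-7\ge2$, this is a simply connected Einstein manifold with $\Theta=6$. Constants below are independent of $p$.

Define smooth functions on $Y$ by
\[
x=(x^1,x^2,x^3)=\bar q_1iq_1+\bar q_2iq_2\in\operatorname{Im}\mathbb H,\qquad r=|x|=p|q_3|^2 .
\]
Then $0\le r\le1/(1+\eps)$. We also put
\[
L=\eps+(1-\eps^2)r,\qquad D=(1-\eps r)^2-r^2,\qquad\kappa=\frac{r(1-\eps r)}L=r^2+\frac{rD}L ,
\]
and note that $D'=-2L$.

\begin{lemma}\label{lem:eschenburg}
We have $\Delta x^a=-16x^a$ and $\sum_a|\nabla x^a|^2=12\kappa-4r^2$. For functions of $r$,
\begin{equation}\label{eq:radial}
|\nabla r|^2=\frac{4rD}L,\qquad\Delta f=\frac4{rL}(r^2Df')' .
\end{equation}
The normalized volume pushes forward under $r$ to $(3+o(1))\,rL\,dr$. Finally,
\[
|\nabla^l\Rm|\le C_l\eps^{-2-l},\qquad|\nabla^{l+1}x^a|\le C_l\eps^{-l}\qquad(l\ge0).
\]
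\end{lemma}

\begin{proof}
The field $(iq_1,iq_2,0)$ induces a triholomorphic Killing field $K$ on the cone, with $\nabla x^a=\pm2I_aK$. Hence $x^a$ is harmonic there, and $\langle dx^a,dx^b\rangle=4|K|^2\delta^{ab}$. On the unit link, $N:=|q_1|^2+|q_2|^2=1-\eps r$. Projecting orthogonally to $Z$ gives
\[
|K|^2=N-\frac{N^2}{N+pr}=\kappa .
\]
Since $x^a$ is homogeneous of degree two on an eight-dimensional cone, on $Y$ we find
\[
\Delta x^a=-16x^a,\qquad\langle dx^a,dx^b\rangle=4\kappa\delta^{ab}-4x^ax^b .
\]
So $|\nabla r|^2=4(\kappa-r^2)$ and $\Delta r=8\kappa/r-16r$, which is \eqref{eq:radial}. Because $\int\Delta f=0$ for every $f(r)$, the density of $r$ is proportional to $rL$.

The unit normals of the level set in $\mathbb H^3$ are $q$ and $I_aZ/|Z|$. On it, $|Z|\ge1$ and $|\nabla Z|\le Cp$. The Gauss and O'Neill formulas thus give $|\Rm|\le Cp^2$. The derivative bounds follow from the usual Bernstein estimates, applied to the Einstein equation and to the bounded eigenforms $dx^a$.
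\end{proof}

Let $\psi_0\in C_c^\infty(1,2)$, to be chosen below, and put
\[
\psi=\eps^2\psi_0(r/\eps),\qquad h=\T(\psi g_S),\qquad U=\{r<3\eps\}.
\]
The tensor $\psi g_S$ is divergence-free, so $h$ is TT. By Lemma~\ref{lem:eschenburg}, $|\nabla^lr|\le C_l\eps^{1-l}$ on $\{\eps\le r\le3\eps\}$. Hence \eqref{eq:bounded} holds, with $\chi$ a function of $r/\eps$.

\begin{proposition}\label{prop:negative}
There are $\psi_0$ and $\Lambda>0$ such that, for $T=\Lambda\eps^{2k-5}$ and all large $p$, the operator $P_{2k,g_T}$ has a negative eigenvalue, while $P_{2j,g_t}>0$ for $1\le j<k$ and $0\le t\le T$.
\end{proposition}

\begin{proof}
We test $P_{2k,g_t}$ on the functions $x^a$. Let $\pi$ be the polynomial of Lemma~\ref{lem:variation} for $j=k$ and $\nu=16$. Since $g_S$ is parallel, $\pi(\Delta_L)h=\T(\widetilde\psi g_S)$ with $\widetilde\psi=\pi(-\Delta)\psi$. For $u=x^a$, formula \eqref{eq:T} and integration by parts give
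\begin{align*}
\partial_t\E_{k,t}(u)\big|_{t=0}
&=(n-7)\int\Bigl[\nabla^2\widetilde\psi(\nabla u,\nabla u)-(\Delta\widetilde\psi+6\widetilde\psi)|\nabla u|^2\Bigr]\\
&=-(n-7)\int\psi\;\pi(-\Delta)\Bigl[\Delta\bigl(\tfrac12|\nabla u|^2+8u^2\bigr)+6|\nabla u|^2\Bigr].
\end{align*}
Let $I$ be the sum over $a$; its integrand is a function of $r$. In the variable $s=r/\eps\in[1,2]$ we have, smoothly as $\eps\to0$,
\[
\sum_a|\nabla x^a|^2\to\frac{12s}{s+1},\qquad\eps^2\Delta\to\Delta_0:=\frac4{s(s+1)}\,\partial_s\,s^2\,\partial_s .
\]
Since $\deg\pi=k-1$, there is a constant $c\ne0$ such that
\[
\eps^{2k-5}I\longrightarrow c\int_1^2\psi_0(s)\,\Delta_0^k\Bigl(\frac s{s+1}\Bigr)\,s(s+1)\,ds .
\]
The operator $\Delta_0$ raises the order of a pole at $s=-1$ by three. So $\Delta_0^k(s/(s+1))$ is a nonzero rational function, and we can choose $\psi_0$ to make the limit equal to $-1$.

On $\supp h$, which has normalized volume $O(\eps^3)$, we have $|\nabla^lx^a|\le C\eps^{1-l}$ for all $l\ge0$. Taylor's formula and \eqref{eq:coefficients} therefore give
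\[
\sum_a\E_{k,T}(x^a)=\sum_a\E_k(x^a)+TI+O(T^2\eps^{5-2k})\le\prod_{i=1}^k(16+\lambda_i)-\Lambda+o(1).
\]
We fix $\Lambda$ so large that the right side is negative for large $p$.

For the lower orders, let $F=1/(r+\eps)$. By \eqref{eq:radial},
\begin{equation}\label{eq:barrier}
(-\Delta+8)F=\frac{8\eps D}{L(r+\eps)^3}+\frac{8\eps}{(r+\eps)^2}\ge c\,\eps^{-3}\one_U .
\end{equation}
So \eqref{eq:hardy} gives $\int\one_Uv^2\le C\eps^2\int(|\nabla v|^2+v^2)$. Apply this to $v=u$ and to $v=|\nabla u|$, using the Bochner inequality $\int|\nabla^2u|^2\le\int(\Delta u)^2$. For $2\le j\le k-1$ and $0\le t\le T$, Lemma~\ref{lem:comparison} then yields
\[
|\E_{j,t}(u)-\E_j(u)|\le C\bigl(T\eps^{4-2j}+T^2\eps^{2-2j}\bigr)\E_j(u)\le C\eps\,\E_j(u).
\]
For $j=1$ the same argument gives the factor $C(T+T^2)$. Hence $P_{2j,g_t}>0$ for $j<k$.
\end{proof}

For $k\ge6$, \eqref{eq:Qchange} already shows that all the curvatures $Q^{(2j)}_{g_t}$ are positive. A small conformal change covers every $k\ge4$.

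\begin{proposition}\label{prop:Qpositive}
For large $p$ there is a function $w>0$ such that the metrics $\widehat g_t=w^{2/\sigma_k}g_t$, $0\le t\le T$, satisfy $Q^{(2j)}_{\widehat g_t}>0$ for $1\le j\le k$. Moreover, $|\Ric_{\widehat g_t}-6\widehat g_t|\to0$ uniformly as $p\to\infty$.
\end{proposition}

\begin{proof}
Let $S^a$ denote the families of smooth functions on $0\le r\le\frac12$ with $|f^{(l)}|\le C_l(r+\eps)^{a-l}$ for all $l$. By \eqref{eq:radial}, $\Delta$ maps $S^a$ to $S^{a-2}$. Conversely, let $f\in S^a$ with $a>-2$. The equation $\Delta\phi=f$ is solved by
\[
\phi(0)=0,\qquad\phi'(r)=\frac1{4D(r)}\int_0^1y\,(Lf)(yr)\,dy .
\]
Since $y(r+\eps)\le yr+\eps\le r+\eps$, this solution lies in $S^{a+2}$.

Starting from $F\in S^{-1}$ and iterating, we obtain $\phi\in S^{2k-3}$ with $(-\Delta)^{k-1}\phi=F$. Multiply $\phi$ by a fixed cutoff that equals $1$ for $r\le\frac14$ and vanishes near $r\ge\frac12$, and keep the name $\phi$. The functions $\Delta^i\phi$ with $i\le k-2$ are bounded, and $\lambda_1>8$. Hence \eqref{eq:factor} and \eqref{eq:barrier} give
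\begin{equation}\label{eq:gain}
P_{2k}\phi\ge c\,\eps^{-3}\one_U-C,\qquad P_{2k-2}\phi\ge c\,\eps^{-1}\one_U-C,\qquad|P_{2j}\phi|\le C\quad(j\le k-2).
\end{equation}

Set $w=1+\sigma_k\eps^{1/2}\phi$. Then $w^{\sigma_j/\sigma_k}-1-\sigma_j\eps^{1/2}\phi\in\eps S^{4k-6}$, so $P_{2j}$ of this remainder is $O(\eps)$. By \eqref{eq:coefficients},
\[
(P_{2j,g_t}-P_{2j})\bigl(w^{\sigma_j/\sigma_k}-1\bigr)=O\bigl(T\eps^{1/2+2k-3-2j}\bigr)=O(\eps^{1/2}).
\]
Together with \eqref{eq:Qchange}, this yields
\[
\sigma_j^{-1}P_{2j,g_t}\bigl(w^{\sigma_j/\sigma_k}\bigr)\ge Q^{(2j)}_g+\eps^{1/2}P_{2j}\phi-C\eps^{4k-10-2j}\one_U-o(1).
\]
Here $Q^{(2j)}_g$ is a positive constant independent of $p$. The loss on $U$ is $O(\eps^{-2})$ for $j=k$, $O(1)$ for $j=k-1$, and $O(\eps^2)$ for $j\le k-2$. In the first two cases it is dominated by the gains $c\eps^{-5/2}$ and $c\eps^{-1/2}$ from \eqref{eq:gain}. Positivity now follows from \eqref{eq:conformal}.

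Finally, $\Ric_{g_t}-6g_t=O(T\eps^{-2})=O(\eps)$. We have $|\nabla\phi|^2\in S^{4k-8}$, and Bochner's formula gives
\[
|\nabla^2\phi|^2=\tfrac12\Delta|\nabla\phi|^2-\langle\nabla\phi,\nabla\Delta\phi\rangle-6|\nabla\phi|^2\in S^{4k-10}.
\]
So $w\to1$ in $C^2$, and the Ricci estimate follows.
\end{proof}

\section{The sixth-order operator and proof of the theorem}

Let $k=3$ and $n\ge7$. We first describe the Einstein background.

Write the metric of the unit three-sphere as $\vartheta^2+g_{FS}$, where $\vartheta$ is dual to the Hopf field $\partial_\psi$, of period $2\pi$. The Euclidean Kerr--de Sitter metric with equal rotation parameters is
\begin{gather*}
g_Y=\frac{dr^2}F+\frac FH\,d\tau^2+r^2H(\vartheta-\Omega\,d\tau)^2+r^2g_{FS},\\
H=1-\frac{\mu\alpha^2}{r^4},\qquad F=(1-r^2)H-\frac\mu{r^2},\qquad\Omega=\frac{\mu\alpha}{r^4H}.
\end{gather*}
It satisfies $\Ric=4g_Y$; see \cite{HHT,KLR} for the Lorentzian form. Compact Einstein manifolds were obtained from the Kerr--de Sitter family in \cite{HSY}. We need precise asymptotics, so we close up the metric directly.

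Put $\alpha=\beta\mu$, with $\mu>0$ small and $\beta$ near $1$. The cubic $r^4F$ in $r^2$ has one negative root of size $O(\mu^2)$, and two positive roots $r_-^2=\mu(1+O(\mu))$ and $r_+^2=1+O(\mu)$. Both $F$ and $H$ are positive for $r_-<r<r_+$. Let $\Omega_\pm$ and $\kappa_\pm$ be the values of $\Omega$ and $|F'|/(2\sqrt H)$ at $r_\pm$. Then
\[
\Omega_-=\beta+O(\mu),\qquad\Omega_+=O(\mu^2),\qquad r_-\kappa_-=1+O(\mu),\qquad\kappa_+=1+O(\mu),
\]
and these four quantities are smooth in $(\mu,\beta)$. By the implicit function theorem we can choose $\beta=\beta(\mu)\to1$ so that $\Omega_--\Omega_+=\kappa_+$. Then $\kappa_-/\kappa_+$ is continuous and unbounded as $\mu\to0$, so it is an integer $p$ along a sequence $\mu\to0$. For these values, the vectors
\[
\ell_\pm=2\pi\kappa_\pm^{-1}(\partial_\tau+\Omega_\pm\partial_\psi)
\]
satisfy $p\ell_--\ell_+=2\pi\partial_\psi$. Hence the quotient of $\mathbb R_\tau\times\mathbb S^3$ by $\ell_-$ is a principal bundle over $\mathbb S^2$ for the torus with lattice basis $\ell_+,\ell_-$. At $r=r_\pm$ the circle generated by $\ell_\pm$ collapses with cone angle $2\pi$. So $g_Y$ is a smooth Einstein metric on an $\mathbb S^3$-bundle $Y$ over $\mathbb S^2$. We set
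\[
(M,g)=(Y,g_Y)\times(\mathbb S^{n-5},g_S),\qquad\Ric_{g_S}=4g_S,\qquad\eps=r_- .
\]
This is a simply connected Einstein manifold with $\Theta=4$.

The function $r\in[\eps,1)$ is smooth on $M$. The normalized volume pushes forward to $(4+o(1))r^3dr$, and
\begin{equation}\label{eq:radial5}
\Delta f=r^{-3}(r^3Ff')',\qquad C^{-1}(1-\eps^2/r^2)\le F\le C(1-\eps^2/r^2)\quad\text{for }r\le\tfrac12 .
\end{equation}
Use $s=r/\eps$, the angle $\theta=\kappa_-\tau$, and the Hopf coordinate $\psi-\Omega_-\tau$. They identify $\{r<r_+\}\subset Y$ with a disc times $\mathbb S^3$. In these coordinates $\eps^{-2}g_Y$ converges smoothly on compact sets to the Ricci-flat Schwarzschild manifold
\[
X=\mathbb R^2\times\mathbb S^3,\qquad g_X=\frac{ds^2}{1-s^{-2}}+(1-s^{-2})\,d\theta^2+s^2g_{\mathbb S^3}.
\]

\begin{lemma}\label{lem:weights}
Let $W=\eps^2r^{-6}$. Then $(-\Delta+4)r^{-2}\ge3W$ for small $\eps$, and for all $u$,
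\[
\int Wu^2\le C\E_3(u),\qquad\int W|\nabla u|^2\le C\eps^{-1/2}\E_3(u),\qquad\int r^{-2}(\Delta u)^2\le C\E_3(u).
\]
\end{lemma}

\begin{proof}
Put $\mu'=\mu(1-\alpha^2)=(1+o(1))\eps^2$. Since $F\ge0$, we have $\mu'\le r^2$. By \eqref{eq:radial5},
\[
\Delta r^{2a}=4a\bigl[(a+1)r^{2a-2}-(a+2)r^{2a}-a\mu'r^{2a-4}-(a-1)\mu\alpha^2r^{2a-6}\bigr].
\]
With $\mathcal L=-\Delta+4$, the choices $a=-1,-\frac14,\frac34$ give
\[
\mathcal Lr^{-2}\ge3W,\qquad\mathcal Lr^{-1/2}\ge\tfrac34r^{-5/2},\qquad\mathcal L(4-r^{3/2})\ge3r^{-1/2}.
\]
The second inequality and \eqref{eq:hardy}, applied to $v=\Delta u$, prove the last estimate of the lemma.

Let $G=\mathcal L^{-1}$. The maximum principle gives $GW\le Cr^{-5/2}$, then $G^2W\le Cr^{-1/2}\le C\eps^{-1/2}$, and then $G^3W\le C$. By Schur's test with the function $W^{1/2}$, the operator $W^{1/2}G^iW^{1/2}$ has norm at most $\sup G^iW$. Equivalently,
\[
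\int Wv^2\le\bigl(\sup G^iW\bigr)\int|\mathcal L^{i/2}v|^2 .
\]
Taking $i=3$ gives the first estimate. Next, $(\nabla^*\nabla+4)du=-d\Delta u$, so Kato's inequality gives $|\nabla u|\le G|\nabla\Delta u|$. Taking $i=2$ and $v=G|\nabla\Delta u|$ gives the second.
\end{proof}

The instability of the Schwarzschild metric goes back to \cite{GPY,GL}. We include a short proof.

\begin{lemma}\label{lem:mode}
There is a nonzero $SO(2)\times SO(4)$-invariant TT tensor $\Phi$ on $X$ with $\Delta_L\Phi=-\nu\Phi$ for some $\nu>0$. It decays exponentially, together with its derivatives.
\end{lemma}

\begin{proof}
In the natural orthonormal frame the curvature operator is diagonal. The sectional curvatures are $3s^{-4}$ on $\mathbb R^2$, $-s^{-4}$ on mixed planes, and $s^{-4}$ on $\mathbb S^3$. For $b=f(s)\operatorname{diag}(3,3,-2,-2,-2)$, we find that $\int_X\langle\Delta_Lb,b\rangle\,dv_X$ is a positive multiple of
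\[
\int_1^\infty\bigl[(1-s^{-2})(f'^2+5s^{-2}f^2)-10s^{-4}f^2\bigr]s^3\,ds .
\]
For $f=s^{-3}$ this equals $-\frac12$. Since the curvature tends to zero at infinity, $\Delta_L$ has no negative essential spectrum. So it has an invariant eigentensor with negative eigenvalue, and such an eigentensor decays exponentially. Its trace and divergence are $L^2$ eigensections of nonnegative Laplacians with the same negative eigenvalue, so they vanish.
\end{proof}

We now define the perturbation. The parameters are chosen in the following order: a small $\eta>0$, a small $\delta>0$, the number $\Lambda=1/\delta$, a large $s_0$, and finally a small $\eps$. Constants $c,C$ depend only on $n$. Constants $C_*$ and the terms $o(1)$ may also depend on $\eta,\delta,s_0$.

Cut $\Phi$ off between $s=s_0$ and $s=2s_0$, and regard the result $\Phi_0$ as a tensor on $M$. Let $b$ be the linearization of $\Ric-\frac12Rg+2(n-2)g$ at $g$ in the direction $\eps^2\Phi_0$. It is divergence-free by the Bianchi identity. Put
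\[
h=\eps^4\T b,\qquad t=\Lambda\eps,\qquad U=\{s<3s_0\}.
\]
Then $h$ is TT, \eqref{eq:bounded} holds with constants $C_*$, and $\eps^{-4}\one_U\le C_*W$. The tensor $\eps^{-2}h$ converges to a TT tensor $h_\infty$ on $X\times\mathbb R^{n-5}$. This limit equals $-\frac{n-1}2\nu^2\Phi$ for $s\le s_0$ and vanishes for $s\ge2s_0$. In between, it and its derivatives are exponentially small in $s_0$.

Let $A$ be the Schouten tensor, $J=\tr A$, and $B$ the Bach tensor. We have $Q^{(2)}=J$ and $Q^{(4)}=-\Delta J-2|A|^2+\frac n2J^2$. By \cite[(1-1)--(1-2)]{CH},
\[
Q^{(6)}=\Delta^2J+4\Delta|A|^2+\frac{16}{n-4}\langle B,A\rangle+\cdots,
\]
where each omitted term is either cubic in $A$, or a product of a derivative of $J$ with a derivative of $J$ or $A$ (order zero included). Along $g_X+|dy|^2+th_\infty$ we have
\[
J=t^2a_1+O(t^3),\qquad A=tA_1+O(t^2),\qquad B=-t\Delta_LA_1+O(t^2),
\]
where $A_1=\Delta_Lh_\infty/(2n-4)$. Define compactly supported functions of $s$ by
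\[
\varrho=\Delta_Xa_1+4|A_1|^2,\qquad\mathfrak p=-\frac{16}{n-4}\langle A_1,\Delta_LA_1\rangle .
\]
On $M$ the term linear in $t$ vanishes by Lemma~\ref{lem:variation}. So smooth convergence gives
\begin{equation}\label{eq:second}
Q^{(2j)}_{g_t}=Q^{(2j)}_g+\Lambda^2\eps^{2-2j}\bigl(a_j+o(1)\bigr)\one_U,\qquad a_2=2|A_1|^2-\varrho,\qquad a_3=\Delta_X\varrho+\mathfrak p .
\end{equation}
For $s\le s_0$, the function $\mathfrak p$ is a fixed positive multiple of $|\Phi|^2$. Elsewhere it is exponentially small in $s_0$ and supported in $s\le2s_0$. We can therefore choose $s_0$ so large that
\begin{equation}\label{eq:potential}
\Lambda^2\eps^{-4}\mathfrak p\ge c\Lambda^2\eps^{-4}|\Phi|^2\one_{\{s\le s_0\}}-\eta W .
\end{equation}

\begin{proposition}\label{prop:six-Q}
If $\eta$ and $\eps$ are small, some metric conformal to $g_t$ has $Q^{(2)},Q^{(4)},Q^{(6)}>0$.
\end{proposition}

\begin{proof}
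Now let $S^a$ denote the families of smooth functions on $[\eps,\frac12]$ with $|f^{(l)}|\le C_lr^{a-l}$. Then $\Delta$ maps $S^a$ to $S^{a-2}$. If $f\in S^a$ with $a>-4$, the smooth radial solutions of $\Delta\phi=f$ satisfy
\[
\phi'=(r^3F)^{-1}\int_\eps^rf(y)y^3\,dy\in S^{a+1}.
\]
Near $r=\eps$ this holds because the numerator and $F$ both vanish there, $F$ to first order. Solve
\[
-\Delta\xi=f:=\Lambda^2\eps^{-2}\varrho(r/\eps)+\eta r^{-2},\quad\xi(\tfrac12)=0;\qquad-\Delta\phi=\xi,\quad\phi(\eps)=0 .
\]
The first summand of $f$ lies in $C_*\eps^{1/2}S^{-5/2}$. So for small $\eps$ we have $\xi\in\eta S^{-1/2}$ and $\phi\in\eta S^{3/2}$, where the finitely many constants that we use depend only on $n$. By \eqref{eq:radial5},
\[
\xi\ge c\eta\log\frac1{2r}-C_*(\eps/r)^{1/2}.
\]

Cut $\phi$ off between $r=\frac14$ and $r=\frac12$. Put $w=1+\sigma_3\phi$ and $\mathcal Q_j=\sigma_j^{-1}P_{2j,g_t}(w^{\sigma_j/\sigma_3})$. On $\{r\ge\frac14\}$ we have $\mathcal Q_j\ge Q_g^{(2j)}-C\eta$. On $\{r\le\frac14\}$, \eqref{eq:coefficients} and \eqref{eq:second} give
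\[
\mathcal Q_j=Q^{(2j)}_g+\Lambda^2\eps^{2-2j}\bigl(a_j+o(1)\bigr)\one_U+P_{2j}\phi+O(\eta^2r^{3-2j}),
\]
and the last term is absent for $j=3$. By \eqref{eq:factor},
\[
P_6\phi=(-\Delta+\lambda_1+\lambda_2+\lambda_3)f+O(\eta r^{-1/2}),\qquad P_4\phi=f+O(\eta r^{-1/2}),\qquad P_2\phi=\xi+O(\eta).
\]
The terms involving $\varrho$ cancel to leading order. Using $\lambda_1>5$, Lemma~\ref{lem:weights} and \eqref{eq:potential}, we get
\begin{align*}
\mathcal Q_3&\ge Q_g^{(6)}+(2\eta-o(1))W+\eta(r^{-2}-Cr^{-1/2}),\\
\mathcal Q_2&\ge Q_g^{(4)}+(\eta-o(1))r^{-2}-C\eta r^{-1},\\
\mathcal Q_1&\ge Q_g^{(2)}-C\eta+c\eta\log\frac1{2r}-C_*(\eps/r)^{1/2}.
\end{align*}
The first two are at least $Q^{(2j)}_g-C\eta$. In the third, the logarithm dominates for $r\le\sqrt\eps$, and the last term is $o(1)$ for $r\ge\sqrt\eps$. So all three are positive, and \eqref{eq:conformal} applies.
\end{proof}

\begin{proposition}\label{prop:six-P}
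If $\eta$, $\delta$ and $\eps$ are small, then $P_{6,g_t}>0$, and \eqref{eq:failure} has a solution for $g_t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weights}, the right side of \eqref{eq:Echange} is at most $C_*\eps^{1/2}\E_3(u)$. By \eqref{eq:second},
\[
q_{3,t}=\sigma_3\Lambda^2\Bigl(\eps^{-2}\Delta\bigl(\varrho(r/\eps)\bigr)+\eps^{-4}\mathfrak p\Bigr)+o(1)W .
\]
Integration by parts and Lemma~\ref{lem:weights} give
\[
\Bigl|\int\eps^{-2}\Delta\bigl(\varrho(r/\eps)\bigr)u^2\Bigr|\le C_*\eps\int W|u||\nabla u|\le C_*\eps^{3/4}\E_3(u).
\]
With \eqref{eq:potential}, we conclude that
\begin{equation}\label{eq:coercive}
\E_{3,t}(u)\ge\frac12\E_3(u)+c\Lambda^2\eps^{-4}\int\one_{\{s\le s_0\}}|\Phi|^2u^2 .
\end{equation}
In particular $P:=P_{6,g_t}>0$.

Let $f_0\ge0$ be a smooth function of $r$, supported in $\delta\le r\le2\delta$, with $\int f_0=1$. Let $\omega$ be a linear coordinate function on the factor $\mathbb S^3$ of $\{r<r_+\}$, and put $f=f_0\omega$. Then $|f|\le f_0$, and $g_t=g$ on $\{r\ge\delta^2\}$ for small $\eps$. We check the hypothesis of Lemma~\ref{lem:obstruction}(ii).

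The group $U(2)\times SO(2)\times SO(n-4)$ preserves $g_t$ and is transitive on the level sets of $r$. So $v=P^{-1}f_0$ is a function of $r$. The identity $r^3Fv'=\int_\eps^r(\Delta v)y^3dy$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:weights} give
\[
|v'(r)|\le C(1-\eps^2/r^2)^{-1/2}\,\E_3(v)^{1/2}\qquad(r\le\tfrac12).
\]
Hence the oscillation of $v$ on $\{r\le2\delta\}$ is at most $C\delta\,\E_3(v)^{1/2}$. By \eqref{eq:coercive}, $|v|\le C\Lambda^{-1}\E_{3,t}(v)^{1/2}$ at some point of $\{s\le s_0\}$. Since $\Lambda^{-1}=\delta$,
\[
\E_{3,t}(v)=\int f_0v\le C\delta\,\E_{3,t}(v)^{1/2},\qquad\text{and so}\qquad\int f_0P^{-1}f_0\le C\delta^2 .
\]

For the opposite bound, fix $\zeta\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$, and put
\[
u=r\,\zeta\Bigl(\frac{\log r}{\log\delta}\Bigr)\,\omega .
\]
This function is supported in $\delta^2\le r\le\sqrt\delta$. For small $\delta$ we have $\int fu\ge\delta/4$. For any $\varphi(r)$,
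\[
\Delta(\varphi\omega)=(\Delta\varphi-V\varphi)\,\omega,\qquad V=\frac2{r^2}+\frac1{r^2H}+\frac HF(\Omega_--\Omega)^2 .
\]
On the support of $u$, as $\eps\to0$, we have $F\to1-r^2$ and $V\to3r^{-2}+(1-r^2)^{-1}$ smoothly. The limiting operator sends $\varphi=r$ to a function that is $O(r)$. Hence, for small $\eps$,
\[
|\Delta u|+r|\nabla\Delta u|\le C\Bigl(\frac1{r|\log\delta|}+r\Bigr).
\]
Integrating against $r^3dr$ gives $\E_{3,t}(u)=\E_3(u)\le C/|\log\delta|$. Therefore
\[
\int fP^{-1}f\ge\frac{(\int fu)^2}{\E_{3,t}(u)}\ge c\,\delta^2|\log\delta| .
\]
For small $\delta$ this exceeds $\int f_0P^{-1}f_0$, and Lemma~\ref{lem:obstruction}(ii) applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $k\ge4$, and take $p$ large. By Propositions~\ref{prop:negative} and~\ref{prop:Qpositive}, the metrics $\widehat g_t$, $0\le t\le T$, satisfy the Ricci bound, have $Q^{(2j)}>0$ for $j\le k$, and have $P_{2j}>0$ for $j<k$. The operator $P_{2k}$ is positive at $t=0$ by \eqref{eq:factor}, and it has a negative eigenvalue at $t=T$. Lemma~\ref{lem:obstruction}(i) provides a metric with \eqref{eq:positive} and \eqref{eq:failure}. The second metric of the theorem is $\widehat g_T$.

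Let $k=3$, and take the conformal metric of Proposition~\ref{prop:six-Q}. By Proposition~\ref{prop:six-P} and conformal invariance, it satisfies $P_6>0$ and \eqref{eq:failure}. Since $Q^{(2)}>0$, we have $P_2>0$. Since also $Q^{(4)}>0$, \cite[Proposition~2.3]{GM} gives $P_4>0$.

In both cases $P_{2k}$ is invertible. A nonnegative Green function would force the function $u$ in \eqref{eq:failure} to be nonnegative, so the Green function takes negative values. Thus \eqref{eq:question} and \cite[Conjecture~4.4]{CG} fail for all $k\ge3$ and $n\ge2k+1$, and \cite[Conjecture~1]{APW} fails for all $n\ge7$.
\end{proof}

\end{document}
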